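\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}{\mathbf}
\newcommand{\D}{\cat{D}}
\newcommand{\Ban}{\cat{Ban}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Axioms for the category of Banach spaces]{Axioms for the category of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give ten axioms that hold in a category precisely when it is equivalent to that of real or complex Banach spaces and linear contractions. They require no tensor product or dagger, and mention neither addition, order, norms, nor numbers. Omitting the last axiom admits exactly the non-archimedean Banach spaces over spherically complete fields, with norms in a closed value set. Given the first axiom, the other nine are independent.
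\end{abstract}

\maketitle

\section{Introduction}

Functional analysis is built on Banach spaces, and many of its constructions are universal ones. Closed subspaces, quotients, $\ell^\infty$-sums, and $\ell^1$-sums are the equalisers, coequalisers, products, and coproducts of a single category, whose morphisms are the linear contractions~\cite{castillo}. The definition of this category takes a lot for granted: the real numbers, a linear structure, the triangle inequality, and Cauchy completeness. Can all of this be recovered from the way morphisms compose?

Questions of this kind have been answered for sets~\cite{lawvere}, for modules over a ring~\cite{freyd}, for topological spaces~\cite{schlomiuk}, and for compact Hausdorff spaces~\cite{marrareggio}. More recently they were answered for Hilbert spaces, first with bounded linear maps~\cite{heunenkornell} and then with contractions~\cite{hks}. Later work treats finite-dimensional Hilbert spaces and avoids Sol\`er's theorem~\cite{dimeglioheunen}, or dispenses with the tensor product~\cite{lacktobin}. All these results on Hilbert spaces assume a dagger. It supplies the inner product, and with it the norm and the order on the scalars.

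Banach spaces have no dagger, and to our knowledge their category has had no such characterisation. The known descriptions start from the real numbers. Banach spaces form a reflective subcategory of the totally convex spaces~\cite{pumplunrohrl}, whose operations are indexed by summable sequences, and they are monadic over complete metric spaces~\cite{rosicky}. Exactness properties of their category have also been studied, see for example~\cite{kelly}, but these are shared by categories of Banach modules.

This article gives a characterisation. We list ten properties of a category with a chosen object $I$, and prove in Theorem~\ref{thm:main} that the real and the complex Banach spaces are the only models. We also classify the models of the first nine properties. The additional ones are categories of non-archimedean Banach spaces, such as those over the $p$-adic numbers. The tenth property, which separates the two worlds, says only that the coproduct of two copies of $I$ differs from their product.

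The proof regards the morphisms $I \to X$ as the unit ball of a space that has yet to be found. That space is obtained by inverting the nonzero endomorphisms of $I$, a technique due to Heunen, Kornell, and van der Schaaf~\cite{hks}. The endomorphisms themselves become the unit ball of a field, and the main difficulty is to find an absolute value on it. We use directed colimits to build an abstract Banach limit. This one morphism shows that divisibility of scalars is a total order, that the field is complete, and that every contraction comes from the category. Ostrowski's theorem then identifies the field. That the real numbers can be extracted from directed colimits was shown for dagger categories in~\cite{dimeglioheunen}. Ostrowski's theorem has also been applied to generalised valuation rings~\cite{durov,takagi}, where comparability of scalars is built into the definition.

Section~\ref{sec:axioms} lists the axioms, and Section~\ref{sec:category} checks them for Banach spaces. Section~\ref{sec:basics} draws their first consequences, including the Banach limit. Section~\ref{sec:localisation} turns objects into vector spaces, and Section~\ref{sec:scalars} determines the field. The main theorem is in Section~\ref{sec:theorem}, and Section~\ref{sec:independence} proves independence.

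\section{The axioms}\label{sec:axioms}

Consider a locally small category with a chosen object $I$. Call a morphism $I \to X$ a \emph{point} of $X$, a morphism $X \to I$ a \emph{functional} on $X$, and a morphism $I \to I$ a \emph{scalar}. A \emph{regular monomorphism} is an equaliser of some parallel pair. Directed sets are nonempty. The axioms are as follows.

\begin{enumerate}[label=(\arabic*),ref=\arabic*]
  \item\label{ax:limits}
  There are all small limits and colimits, and a zero object. In particular, there are canonical morphisms
  \[
    \nabla \colon I \sqcup I \to I
    \qquad\text{and}\qquad
    \kappa \colon I \sqcup I \to I \times I,
  \]
  namely the codiagonal and the morphism whose matrix is the identity.

  \item\label{ax:directed}
  Regular monomorphisms are \emph{closed under directed colimits}: if all components of a natural transformation between directed diagrams are regular monomorphisms, then so is the induced morphism between the colimits.

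  \item\label{ax:separator}
  The object $I$ is a \emph{strong separator}: a morphism that is bijective on points is invertible.

  \item\label{ax:coseparator}
  The object $I$ is a \emph{coseparator}: morphisms $f,g \colon X \to Y$ are equal if $\varphi \circ f = \varphi \circ g$ for every functional $\varphi$ on $Y$.

  \item\label{ax:injective}
  The object $I$ is \emph{injective}: functionals extend along regular monomorphisms.

  \item\label{ax:minimal}
  The object $I$ is \emph{minimal}: a nonzero morphism $X \to I$ is monic if and only if $X$ is isomorphic to $I$.

  \item\label{ax:commute}
  Scalars commute with each other.

  \item\label{ax:monic}
  The morphism $\kappa$ is monic.

  \item\label{ax:cancel}
  There is \emph{cancellation}: some nonzero point $d$ of $I \sqcup I$ has $\nabla \circ d = 0$.

  \item\label{ax:archimedean}
  The morphism $\kappa$ is not invertible.
\end{enumerate}

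Axioms~\eqref{ax:separator}--\eqref{ax:archimedean} are first-order statements about composition. Axiom~\eqref{ax:directed} is a form of Grothendieck's condition AB5~\cite{grothendieck}. Axiom~\eqref{ax:commute} is automatic if $I$ is the unit of some monoidal structure. Axiom~\eqref{ax:cancel} plays the part of the mixture axiom of~\cite{hks}, and also provides negatives.

We will use four classical theorems. An \emph{absolute value} on a field $K$ is a multiplicative and subadditive function $K \to [0,\infty)$ that vanishes exactly at $0$. It is \emph{ultrametric} if $|k+l| \leq \max\{|k|,|l|\}$, and similarly for norms. An ultrametric field is \emph{spherically complete} if every decreasing sequence of closed balls has a common element. Such a field is complete.
\begin{itemize}
  \item \emph{H\"older}~\cite[Chapter~IV]{fuchs}. An archimedean totally ordered abelian group embeds, as an ordered group, in the multiplicative group $(0,\infty)$.
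  \item \emph{Artin}~\cite[Chapter~1]{artin}. A multiplicative function $K \to [0,\infty)$ that vanishes exactly at $0$ and satisfies $|k+l| \leq 2\max\{|k|,|l|\}$ is an absolute value.
  \item \emph{Ostrowski}~\cite[Chapter~3]{cassels}. A field that is complete for an absolute value that is not ultrametric is isomorphic to $\RR$ or $\CC$, in such a way that its absolute value becomes a positive power of the usual one.
  \item \emph{Hahn--Banach and Ingleton}~\cite{ingleton}. Let $X$ be a normed space over $K=\RR$ or $K=\CC$, or an ultrametric normed space over a spherically complete field $K$. Any linear contraction from a subspace of $X$ to $K$ extends to a linear contraction $X \to K$.
\end{itemize}

\section{The category}\label{sec:category}

We describe all the models at once.

\begin{definition}\label{def:ban}
  A field $K$ with an absolute value is \emph{admissible} if it is $\RR$ or $\CC$ with the usual absolute value, or if it is ultrametric and spherically complete and the set $|K|$ is closed in $[0,\infty)$. A \emph{Banach space} over $K$ is a complete normed vector space whose norm takes values in $|K|$, and is ultrametric if $K$ is. The category $\Ban_K$ has these spaces as objects, and as morphisms the \emph{contractions}, that is, the linear maps $T$ with $\|Tx\| \leq \|x\|$ for all $x$.
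\end{definition}

Over $\RR$ and $\CC$ this is the usual notion. Other admissible fields are $\mathbb{Q}_p$, the Laurent series over any field, and the Hahn series with real exponents. The restriction on the values of the norm is vacuous when $|K|=[0,\infty)$, and is the one imposed by Serre~\cite{serre} when the valuation is discrete. We allow the trivial absolute value, for which $\Ban_K$ is the category of vector spaces and the extension theorem is linear algebra.

If a norm takes values in $|K|$, then every nonzero vector is a multiple of a vector of norm one. Such a norm is therefore determined by its closed unit ball, and a linear map between two such spaces is a contraction exactly when it maps ball into ball.

\begin{lemma}\label{lem:hahnbanach}
  Let $E$ be a closed subspace of a Banach space $X$ over an admissible field $K$, and let $x \in X \setminus E$. There is a contraction $f \colon X \to K$ that vanishes on $E$ and satisfies $|f(x)| = \operatorname{dist}(x,E)$.
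\end{lemma}
\begin{proof}
  As $|K|$ is closed, some $z \in K$ has $|z|=\operatorname{dist}(x,E)$. Extend the contraction $e+kx \mapsto kz$ from $E+Kx$ to $X$.
\end{proof}

\begin{proposition}\label{prop:model}
  For admissible $K$, the category $\Ban_K$ with $I=K$ satisfies axioms~\eqref{ax:limits}--\eqref{ax:cancel}. It satisfies~\eqref{ax:archimedean} if and only if $K$ is $\RR$ or $\CC$.
\end{proposition}
\begin{proof}
  The points of a space are the vectors in its closed unit ball.
  \begin{enumerate}
    \item[\eqref{ax:limits}]
    Products consist of bounded families with the supremum norm. Coproducts are completions of algebraic direct sums, in the sum norm over $\RR$ and $\CC$, and in the maximum norm otherwise. Equalisers are closed subspaces, and coequalisers are quotients by closed subspaces. All these norms take values in the closed set $|K|$.

    \item[\eqref{ax:directed}]
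    Each closed subspace is the kernel of its quotient map, so the regular monomorphisms are the isometries. To form the colimit of a directed diagram $T_{ij} \colon X_i \to X_j$, give the algebraic colimit the seminorm $\|[x]\| = \inf_{j \geq i} \|T_{ij}x\|$ for $x \in X_i$, divide out the null vectors, and complete. A natural family of isometries preserves this seminorm.

    \item[\eqref{ax:separator}]
    A contraction that is bijective on unit balls is bijective, and its inverse maps ball into ball.

    \item[\eqref{ax:coseparator}]
    This is Lemma~\ref{lem:hahnbanach} for $E=0$.

    \item[\eqref{ax:injective}]
    This is the theorem of Hahn--Banach and Ingleton.

    \item[\eqref{ax:minimal}]
    The monomorphisms are the injective contractions, and every one-dimensional space is isometric to $K$.

    \item[\eqref{ax:commute}]
    The scalars are the elements of $K$ of absolute value at most one.

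    \item[\eqref{ax:monic}]
    The map $\kappa$ is the identity function of $K^2$.

    \item[\eqref{ax:cancel}]
    Take $d=(z,-z)$, with $z=\tfrac12$ over $\RR$ and $\CC$, and $z=1$ otherwise.

    \item[\eqref{ax:archimedean}]
    The norms of $I \sqcup I$ and $I \times I$ agree exactly when $K$ is ultrametric. \qedhere
  \end{enumerate}
\end{proof}

\section{The basic lemmas}\label{sec:basics}

Until Theorem~\ref{thm:main}, let $\D$ be a category satisfying~\eqref{ax:limits}--\eqref{ax:cancel}. Write $UX=\D(I,X)$ for the set of points of $X$, and $M=UI$ for the commutative monoid of scalars. For a scalar $a$ and a point $x$, put $a \cdot x = x \circ a$. The points of a power $I^S$ are the families in $M^S$.

\begin{lemma}\label{lem:points}
  Parallel morphisms that agree on points are equal, so a morphism is monic if and only if it is injective on points. If $m \colon Y \to Z$ is monic, and $f \colon X \to Z$ is such that $f \circ x$ factors through $m$ for each point $x$, then $f$ factors through $m$.
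\end{lemma}
\begin{proof}
  The equaliser of two morphisms that agree on points is bijective on points. So is the pullback of $m$ along $f$. Both are therefore invertible by~\eqref{ax:separator}.
\end{proof}

\begin{lemma}\label{lem:cancellable}
  We have $1 \neq 0$ in $M$. Nonzero scalars are monic and epic, and are closed under multiplication.
\end{lemma}
\begin{proof}
  If $1=0$, then every point is zero, contrary to~\eqref{ax:cancel}. Let $z$ be a nonzero scalar. It is monic by~\eqref{ax:minimal}, so $zw=0$ implies $w=0$. Suppose that $x \circ z = y \circ z$. For every functional $\varphi$, axiom~\eqref{ax:commute} gives $z \circ \varphi \circ x = z \circ \varphi \circ y$, and so $\varphi \circ x = \varphi \circ y$. Thus $x=y$ by~\eqref{ax:coseparator}.
\end{proof}

Minimality of $I$ gives arbitrary least common multiples.

\begin{lemma}\label{lem:lcm}
  For any family of scalars $a_j$ there is a scalar $b$ with $\bigcap_j a_jM = bM$. If a scalar $a$ is not invertible, then $\bigcap_{n \in \NN} a^nM = \{0\}$.
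\end{lemma}
\begin{proof}
  If some $a_j$ is zero, take $b=0$. Otherwise the $a_j$ are monic. Their wide pullback is a monomorphism $m \colon X \to I$, and a scalar factors through $m$ exactly when it lies in $\bigcap_j a_jM$. If $m=0$, take $b=0$. If not, then by~\eqref{ax:minimal} we may assume that $X=I$, and take $b=m$.

  Now suppose that $\bigcap_n a^nM = bM$ with $b \neq 0$. Then $a \neq 0$. Write $b=a^{n+1}c_n$. Since $a$ is monic, the scalar $b'=a^nc_n$ does not depend on $n$. Hence $b'=bc$ for some scalar $c$, and $b=ab'=abc$. Cancelling $b$ gives $ac=1$.
\end{proof}

The next lemma is the abstract Banach limit. It is analogous to the characterisation of algebraically compact modules by extensions of the summation map~\cite[Chapter~7]{jensenlenzing}. Two families indexed by a directed set \emph{agree eventually} if they agree at all indices above some index.

\begin{lemma}\label{lem:limit}
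  For each directed set $J$ there is a functional $\lambda \colon I^J \to I$ that takes equal values on points that agree eventually, and sends each constant family to its value.
\end{lemma}
\begin{proof}
  The objects $P_j = I^{\{i \in J \mid i \geq j\}}$ and the projections between them form a directed diagram. Let $q_j \colon P_j \to C$ be a colimiting cocone. The diagonals $I \to P_j$ are split monic, hence regular monic, and they form a natural transformation from the constant diagram at $I$. By~\eqref{ax:directed}, the induced morphism $\delta \colon I \to C$ is a regular monomorphism. By~\eqref{ax:injective}, there is $r \colon C \to I$ with $r \circ \delta = 1$.

  Let $\lambda$ be the projection $I^J \to P_j$ followed by $r \circ q_j$. This does not depend on $j$, which gives the first property. The second is the equation $r \circ \delta = 1$.
\end{proof}

\section{The localisation}\label{sec:localisation}

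We now invert the nonzero scalars. The construction is that of~\cite[Section~5]{hks}, but applied only to points, so that it needs no tensor product. Let $VX$ be the set of fractions $x/z$, with $x \in UX$ and $z$ a nonzero scalar, where
\[
  x/z = y/w \iff w \cdot x = z \cdot y.
\]
By Lemma~\ref{lem:cancellable} this is an equivalence relation, and $x \mapsto x/1$ is injective. We regard $UX$ as a subset of $VX$. A morphism $f \colon X \to Y$ induces the function $Vf \colon VX \to VY$ given by $x/z \mapsto (f \circ x)/z$, and we often write $f(v)$ for $Vf(v)$. The functor $V$ is faithful by Lemma~\ref{lem:points}.

The set $K=VI$ is a commutative monoid whose nonzero elements are invertible. It acts on $VX$ by $(a/w)(x/z) = (a \cdot x)/(wz)$, and each $Vf$ commutes with this action. The following facts are immediate on clearing denominators.
\begin{itemize}
  \item If $f$ is monic, then $Vf$ is injective.
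  \item The functionals on $X$ separate the elements of $VX$, by~\eqref{ax:coseparator}.
  \item The projections identify $V(I^S)$ with the set of $K$-multiples of elements of $M^S$ in $K^S$. In particular $V(I \times I)=K^2$.
  \item The \emph{joint kernel} of a set $S$ of functionals on $X$, that is, the kernel of the induced morphism $X \to I^S$, is a regular monomorphism $m \colon Y \to X$. The image of $Vm$ is the set of $v \in VX$ on which all members of $S$ vanish, and $Vm$ maps $UY$ onto the intersection of that set with $UX$.
\end{itemize}

\begin{proposition}\label{prop:linear}
  There is an addition on each set $VX$ such that $K$ is a field, each $VX$ is a vector space over $K$, and each $Vf$ is linear. Moreover, there are a nonzero scalar $c$ and a functional $\alpha$ on $I \times I$ with $\alpha(k,l)=c(k+l)$.
\end{proposition}
\begin{proof}
  Take $d$ as in~\eqref{ax:cancel}, and write $\kappa \circ d = (d_1,d_2)$. If $d_2=0$, then $d = \inl \circ d_1$ by~\eqref{ax:monic}, where $\inl$ is the first injection. This gives $d_1 = \nabla \circ d = 0$ and so $d=0$. Hence $d_2 \neq 0$, and likewise $d_1 \neq 0$. Put $c=d_1d_2$ and $s = (d_2 \sqcup d_1) \circ d$. Since $\kappa \circ (a \sqcup b) = (a \times b) \circ \kappa$, all scalars $a$ and $b$ satisfy
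  \begin{equation}\tag{$*$}\label{eq:mix}
    \kappa \circ (a \sqcup b) \circ s = (ca,cb).
  \end{equation}
  Thus $V\kappa$ is surjective, and so bijective by~\eqref{ax:monic}.

  Any two elements of $VX$ have a common denominator. Define
  \[
    x/z + y/z = \big([x,y] \circ s\big)/(cz),
  \]
  where $[x,y] \colon I \sqcup I \to X$ is the cotuple. By~\eqref{eq:mix} and~\eqref{ax:monic} we have $(w \sqcup w) \circ s = s \circ w$ for all scalars $w$, so
  \[
    [w \cdot x, w \cdot y] \circ s = w \cdot \big([x,y] \circ s\big).
  \]
  This shows both that addition is well defined and that $k(u+v)=ku+kv$ for $k \in K$. Each $Vf$ preserves addition, because $f \circ [x,y] = [f \circ x, f \circ y]$. In particular, addition on $V(I^S)$ is componentwise. The cotuple $[x,0]$ is the composite of $\kappa$, the first projection, and $x$. Hence $[x,0] \circ s = c \cdot x$, so $v+0=v$. Symmetrically, $0+v=v$.

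  The function $h = V\nabla \circ (V\kappa)^{-1} \colon K^2 \to K$ preserves addition. Precomposing with the two injections shows that $h(k,0)=k$ and $h(0,l)=l$. As $(k,l)=(k,0)+(0,l)$, we find $h(k,l)=k+l$. Additivity of $h$ now reads
  \[
    (k+k')+(l+l') = (k+l)+(k'+l').
  \]
  This is the setting of the Eckmann--Hilton argument: $l=0$ gives associativity, and $k=l'=0$ gives commutativity. Also $d_1+d_2 = \nabla \circ d = 0$, so $1$ has the additive inverse $d_2/d_1$. Thus $K$ is a field. The functionals give an injection $VX \to K^{\D(X,I)}$ that preserves zero, addition, and the action of $K$. Therefore $VX$ is a vector space.

  Finally, by~\eqref{eq:mix} and Lemma~\ref{lem:points}, there is a morphism $\rho$ with $c \times c = \kappa \circ \rho$. Take $\alpha = \nabla \circ \rho$.
\end{proof}

We identify a functional $\varphi$ with the linear form $V\varphi$. The next aim is to decide which linear maps come from $\D$.

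\begin{lemma}\label{lem:combinations}
  Every linear combination $f$ of functionals on $X$ has the form $z^{-1}\varphi$, for a functional $\varphi$ and a nonzero scalar $z$. If $f(UX) \subseteq M$, then $f$ is itself a functional.
\end{lemma}
\begin{proof}
  Forms of the shape $z^{-1}\varphi$ are closed under multiplication by $K$. They are closed under addition because
  \[
    z^{-1}\varphi + w^{-1}\psi = (czw)^{-1}\, \alpha \circ \langle w \circ \varphi, z \circ \psi \rangle.
  \]
  If $z^{-1}\varphi$ maps $UX$ into $M$, then $\varphi \circ x$ factors through the monomorphism $z$ for every point $x$. So $\varphi$ factors through $z$ by Lemma~\ref{lem:points}.
\end{proof}

\begin{lemma}\label{lem:finite}
  Let $E$ be a finite-dimensional subspace of $VX$. There is a regular monomorphism $m_E \colon X_E \to X$ such that $Vm_E$ has image $E$ and maps $UX_E$ onto $E \cap UX$. Every linear form on $VX_E$ is a linear combination of functionals.
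\end{lemma}
\begin{proof}
  The functionals separate the elements of $VX$. Hence their restrictions span the dual of any finite-dimensional subspace. Given $v \notin E$, apply this to $E+Kv$ and use Lemma~\ref{lem:combinations} to get a functional that vanishes on $E$ but not at $v$. So we may take $m_E$ to be the joint kernel of the functionals that vanish on $E$. For the last claim, apply the same observation to $E$.
\end{proof}

\begin{proposition}\label{prop:full}
  A linear map $T \colon VX \to VY$ equals $Vf$ for some morphism $f \colon X \to Y$ if and only if $T(UX) \subseteq UY$.
\end{proposition}
\begin{proof}
  The condition is clearly necessary. For the converse, first let $Y=I$. Let $J$ be the directed set of finite-dimensional subspaces of $VX$. For $E \in J$, Lemmas~\ref{lem:combinations} and~\ref{lem:finite} show that $T \circ Vm_E$ is a functional on $X_E$. By~\eqref{ax:injective} it extends to a functional $\varphi_E$ on $X$, which then agrees with $T$ on $E$. Let $f$ be the tuple $\langle \varphi_E \rangle \colon X \to I^J$ followed by the functional $\lambda$ of Lemma~\ref{lem:limit}. For a point $x$, we have $\varphi_E(x)=Tx$ whenever $E \supseteq Kx$. Hence $f(x)=Tx$. Since the points span $VX$, we get $Vf=T$.

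  For general $Y$, put $S=\D(Y,I)$. The canonical morphism $e \colon Y \to I^S$ is monic by~\eqref{ax:coseparator}. By the first case, $\psi \circ T$ is a functional for each $\psi \in S$. These form a morphism $g \colon X \to I^S$ with $g \circ x = e \circ Tx$ for every point $x$. Lemma~\ref{lem:points} gives $f$ with $g = e \circ f$. Then $f \circ x = Tx$ for all points $x$, and so $Vf=T$.
\end{proof}

The last lemma of this section says that vectors can be normalised.

\begin{lemma}\label{lem:unit}
  Every nonzero $v \in VX$ can be written as $v=ku$, where $k \in K$ and $u$ is a point such that $\varphi(u)=1$ for some functional $\varphi$.
\end{lemma}
\begin{proof}
  Let $E=Kv$, and choose a functional $\psi$ with $\psi(v) \neq 0$. The morphism $\psi \circ m_E \colon X_E \to I$ is nonzero and injective on points, so $X_E$ is isomorphic to $I$ by~\eqref{ax:minimal}. Thus there is a regular monomorphism $u \colon I \to X$ with $Ku=E$. It has a retraction $\varphi$ by~\eqref{ax:injective}.
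\end{proof}

\section{The scalars}\label{sec:scalars}

So far, $M$ is a multiplicative submonoid of a field $K$. We show that it is the closed unit ball of an admissible absolute value. The crucial step is that any two scalars are comparable under divisibility. If they were not, the Banach limit would split $1$ into a sum of two infinitely divisible scalars.

\begin{lemma}\label{lem:total}
  For each nonzero $g \in K$, either $g \in M$ or $g^{-1} \in M$.
\end{lemma}
\begin{proof}
  Call a pair $(a,b)$ of nonzero scalars \emph{coprime} if $ta, tb \in M$ implies $t \in M$, for all $t \in K$. Apply Lemma~\ref{lem:unit} to $(g,1) \in V(I \times I)$. It gives nonzero scalars $a$ and $b$ with $g=a/b$, and a functional $\varphi$ with $\varphi(a,b)=1$. The pair $(a,b)$ is coprime, because $t=\varphi(ta,tb)$.

  We claim that $(a^n,b^n)$ is coprime for all $n \geq 1$. Suppose that $ta^n, tb^n \in M$. Then $ta^ib^j \in M$ whenever $i+j=2n-1$, since $i \geq n$ or $j \geq n$. If $ta^ib^j \in M$ whenever $i+j=r+1$, then the same holds whenever $i+j=r$, since $(a,b)$ is coprime. Descending to $r=0$ gives $t \in M$.

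  By Lemma~\ref{lem:unit} again, there are $k_n \in K$ and functionals $\varphi_n$ such that $k_n^{-1}(a^n,b^n)$ is a point that $\varphi_n$ sends to $1$. By the claim, $k_n^{-1} \in M$. So $p_n = k_n^{-1}\varphi_n(1,0)$ and $q_n = k_n^{-1}\varphi_n(0,1)$ are scalars, and by linearity
  \[
    p_na^n + q_nb^n = 1.
  \]
  Let $J$ be the set of positive integers, and take $\lambda$ as in Lemma~\ref{lem:limit}. The points $x=(p_na^n)_n$ and $y=(q_nb^n)_n$ of $I^J$ add up to the constant family $1$. Therefore $\lambda(x)+\lambda(y)=1$.

  Fix $r \in \NN$. Let $x'$ be the point with $x'_n = p_na^{n-r}$ for $n \geq r$ and $x'_n=0$ otherwise. Then $x$ agrees eventually with $a^r \cdot x'$, so $\lambda(x) = a^r\lambda(x') \in a^rM$. If $a$ is not invertible in $M$, then Lemma~\ref{lem:lcm} gives $\lambda(x)=0$. In the same way, if $b$ is not invertible in $M$, then $\lambda(y)=0$. These cannot both happen. So $a$ or $b$ is invertible in $M$, and $g=a/b$ or its inverse lies in $M$.
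\end{proof}

\begin{lemma}\label{lem:absolute}
  There is an absolute value on $K$ such that $M=\{k \in K \mid |k| \leq 1\}$ and $|K|$ is closed in $[0,\infty)$.
\end{lemma}
\begin{proof}
  Let $\Gamma$ be the multiplicative group of $K$ modulo the group of invertible elements of $M$. Set $[k] \leq [l]$ when $k \in lM$. This makes $\Gamma$ an ordered group, and the order is total by Lemma~\ref{lem:total}. If $[a]<1$, then no nonzero $k$ has $[k] \leq [a]^n$ for all $n$, by Lemma~\ref{lem:lcm}. So $\Gamma$ is archimedean. H\"older's theorem yields a multiplicative function $|-| \colon K \to [0,\infty)$, vanishing exactly at $0$, such that $|k| \leq |l|$ if and only if $k \in lM$.

  The functional $\alpha$ of Proposition~\ref{prop:linear} shows that $c(a+b) \in M$ for all $a,b \in M$. Dividing $k$ and $l$ by the larger of the two, we obtain
  \[
    |k+l| \leq |c|^{-1} \max\{|k|,|l|\}.
  \]
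  After raising $|-|$ to a small positive power, we may assume that $|c|^{-1} \leq 2$. It is then an absolute value by Artin's theorem.

  A subgroup of $(0,\infty)$ is cyclic or dense. If the group of nonzero values is cyclic, then $|K|$ is closed. Suppose it is dense, and let $0<r<1$. The intersection of the sets $aM$ over all scalars with $|a|>r$ is $\{k \mid |k| \leq r\}$. By Lemma~\ref{lem:lcm}, it is also $\{k \mid |k| \leq |b|\}$ for some $b$. Density forces $|b|=r$. Hence $|K|=[0,\infty)$.
\end{proof}

A second use of the Banach limit gives both kinds of completeness at once.

\begin{lemma}\label{lem:balls}
  Let $k_n \in K$ and $r_n \in [0,\infty)$ satisfy $|k_m-k_n| \leq r_n$ whenever $m \geq n$ in $\NN$. Then some $k \in K$ satisfies $|k-k_n| \leq r_n$ for all $n$.
\end{lemma}
\begin{proof}
  The sequence $(k_n)$ is bounded. After multiplying it by a nonzero scalar and rescaling the $r_n$ accordingly, we may assume that it is a point of $I^\NN$. Take $\lambda$ as in Lemma~\ref{lem:limit}, and let $k$ be its value at this point. Note that $\lambda$ vanishes on each element of $V(I^\NN)$ that is eventually zero, since such an element is a multiple of a point that is eventually zero.

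  Fix $n$. Choose $t \in K$ such that $|t|$ is the largest element of the closed set $|K| \cap [0,r_n]$. There is a point $x$ of $I^\NN$ with $k_m-k_n = tx_m$ for all $m \geq n$. Applying the linear form $\lambda$ gives $k-k_n = t\lambda(x)$. So $|k-k_n| \leq |t| \leq r_n$.
\end{proof}

\begin{proposition}\label{prop:field}
  The absolute value of Lemma~\ref{lem:absolute} can be chosen so that $K$ is isometrically isomorphic to an admissible field.
\end{proposition}
\begin{proof}
  If it is ultrametric, apply Lemma~\ref{lem:balls} to the centres and radii of a decreasing sequence of closed balls. This shows that $K$ is spherically complete. Otherwise, apply that lemma to a Cauchy sequence, with $r_n = \sup_{m \geq n} |k_m-k_n|$. This shows that $K$ is complete, and so it is $\RR$ or $\CC$ by Ostrowski's theorem. Replacing the absolute value by a positive power, which does not change $M$, makes it the usual one.
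\end{proof}

\section{The theorem}\label{sec:theorem}

Fix an absolute value as in Proposition~\ref{prop:field}. It remains to put norms on the spaces $VX$ and to determine which normed spaces occur.

\begin{lemma}\label{lem:norm}
  The formula $\|v\| = \max \{ |\varphi(v)| \mid \varphi \colon X \to I\}$ defines a norm on $VX$. It takes values in $|K|$, is ultrametric if $K$ is, and has closed unit ball $UX$. The functor $V$ gives a bijection between morphisms $X \to Y$ and contractions $VX \to VY$.
\end{lemma}
\begin{proof}
  Write a nonzero vector as $v=ku$ with $\varphi(u)=1$, as in Lemma~\ref{lem:unit}. Every functional $\psi$ has $|\psi(v)| = |k|\,|\psi(u)| \leq |k|$, with equality for $\psi=\varphi$. So the maximum exists and equals $|k|>0$. Homogeneity and the triangle inequality, in its ordinary or ultrametric form, are inherited from $K$. If $|k| \leq 1$, then $v=k \cdot u$ is a point. Conversely, if $v$ is a point, then $k=\varphi(v) \in M$. The last statement follows from Proposition~\ref{prop:full} and the faithfulness of $V$.
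\end{proof}

\begin{lemma}\label{lem:surjective}
  Every Banach space $B$ over $K$ is isometrically isomorphic to $VX$ for some object $X$.
\end{lemma}
\begin{proof}
  For any set $S$, the space $V(I^S)$ consists of the bounded families in $K^S$ and has unit ball $M^S$. It is therefore $\ell^\infty(S)$ with the supremum norm. Let $S$ be the set of contractions $B \to K$. By Lemma~\ref{lem:hahnbanach}, evaluation embeds $B$ isometrically in $\ell^\infty(S)$. Its image is closed, because $B$ is complete. By the same lemma, this image is the common zero set of the contractions $\ell^\infty(S) \to K$ that vanish on it. These contractions are functionals on $I^S$ by Lemma~\ref{lem:norm}. Let $X \to I^S$ be their joint kernel. It induces a linear bijection from $VX$ to the image of $B$ that matches the unit balls, and hence is isometric.
\end{proof}

\begin{lemma}\label{lem:complete}
  Each normed space $VX$ is complete.
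\end{lemma}
\begin{proof}
  The completion of $VX$ is a Banach space in the sense of Definition~\ref{def:ban}. By Lemmas~\ref{lem:norm} and~\ref{lem:surjective}, there is a morphism $i \colon X \to Y$ such that $VY$ is complete and $Vi$ is an isometry with dense range. Contractions are continuous and $V$ is faithful, so $i$ is epic.

  Let $E$ range over the finite-dimensional subspaces of $VX$. By Lemma~\ref{lem:points}, the subobjects $m_E \colon X_E \to X$ of Lemma~\ref{lem:finite} form a directed diagram over $X$. Let $C$ be its colimit, and $m \colon C \to X$ the induced morphism. Applying~\eqref{ax:directed}, with the constant diagram at $X$ as codomain, shows that $m$ is a regular monomorphism. Each point of $X$ factors through some $m_E$, and hence through $m$. So $m$ is invertible by~\eqref{ax:separator}.

  Since $Vi$ is an isometry, the monomorphisms $i \circ m_E \colon X_E \to Y$ and $m_{i(E)} \colon Y_{i(E)} \to Y$ have the same image on points, namely $i(E) \cap UY$. By Lemma~\ref{lem:points} they represent the same subobject, so $i \circ m_E$ is a regular monomorphism. Now~\eqref{ax:directed} shows that $i \circ m$ is a regular monomorphism too. It is also epic, and therefore invertible. Thus $i$ is invertible, and $VX$ is complete.
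\end{proof}

The classification follows.

\begin{theorem}\label{thm:main}
  Let $\D$ be a locally small category.
  \begin{enumerate}[label=(\alph*)]
    \item It satisfies axioms~\eqref{ax:limits}--\eqref{ax:archimedean} for some object $I$ if and only if it is equivalent to $\Ban_\RR$ or $\Ban_\CC$.
    \item It satisfies axioms~\eqref{ax:limits}--\eqref{ax:cancel} for some object $I$ if and only if it is equivalent to $\Ban_K$ for an admissible field $K$.
  \end{enumerate}
  The equivalence sends $I$ to the base field. The category $\D$ determines that field up to isomorphism, and its absolute value up to a positive power.
\end{theorem}
\begin{proof}
  The axioms are invariant under equivalence, so Proposition~\ref{prop:model} gives one direction of each statement. Conversely, assume~\eqref{ax:limits}--\eqref{ax:cancel}. Proposition~\ref{prop:field} provides an admissible field $K$, and Lemmas~\ref{lem:norm}--\ref{lem:complete} show that $V \colon \D \to \Ban_K$ is a full, faithful, and essentially surjective functor with $VI=K$. If~\eqref{ax:archimedean} holds as well, then $K$ is $\RR$ or $\CC$ by Proposition~\ref{prop:model}.

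  For uniqueness, note that every nonzero Banach space contains a line. So up to isomorphism, $K$ is the only nonzero object of $\Ban_K$ that satisfies~\eqref{ax:minimal}. The addition in Proposition~\ref{prop:linear} does not depend on the choice of $d$, because $s/c$ is the unique preimage of $(1,1)$ under $V\kappa$. Hence the field and its subset $M$ are invariants of the category. For $\Ban_K$ they are $K$ and its closed unit ball, and this ball determines the absolute value up to a power.
\end{proof}

In case~(a), the field is $\RR$ when $I$ has exactly two automorphisms, and $\CC$ otherwise. Although the axioms do not involve a tensor product, they determine one.

\begin{corollary}
  Suppose that $\D$ satisfies~\eqref{ax:limits}--\eqref{ax:archimedean}, and has a monoidal structure with unit $I$ whose tensor product preserves colimits in each variable. Then $V$ is a monoidal equivalence to $\Ban_\RR$ or $\Ban_\CC$ with the projective tensor product $\hat\otimes$.
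\end{corollary}
\begin{proof}
  Identify $\D$ with $\Ban_K$. Points $x$ of $X$ and $y$ of $Y$ give a point $I \simeq I \otimes I \to X \otimes Y$. When one of $x$ and $y$ is fixed, this operation is induced by a morphism in the other variable. It therefore extends to a bilinear map of norm at most one, and so to a natural contraction $\theta \colon X \mathbin{\hat\otimes} Y \to X \otimes Y$. For $X=I$ this is a composite of unitors. Both sides preserve colimits in $X$, and every Banach space is the cokernel of a morphism between copowers $\ell^1(S)$ of $I$. Hence $\theta$ is invertible. The coherence conditions need only be checked on elementary tensors, where they follow from naturality of the associator and unitors.
\end{proof}

\section{The independence}\label{sec:independence}

Axiom~\eqref{ax:limits} provides the setting in which the others are stated. None of the others can be left out.

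\begin{proposition}
  For each of the axioms~\eqref{ax:directed}--\eqref{ax:archimedean}, there is a category with a chosen object that violates that axiom and satisfies the other nine.
\end{proposition}
\begin{proof}
  In the first six examples, the verifications that we do not mention are those of Proposition~\ref{prop:model}.
  \begin{enumerate}
    \item[\eqref{ax:directed}]
    Take real normed spaces and contractions, with $I=\RR$. Colimits are formed without completing. The inclusions $\ell^1(\{1,\dots,n\}) \to \ell^1$ are regular monomorphisms. Their colimit is the inclusion of the finitely supported sequences, which is epic but not invertible, and so is not a regular monomorphism.

    \item[\eqref{ax:separator}]
    Take operator spaces and complete contractions~\cite{effrosruan}, with $I=\CC$. This category is complete and cocomplete~\cite{lindenhoviuszamdzhiev}. The regular monomorphisms are the complete isometries, and directed colimits are computed as before at each matrix level. Contractions into or out of $\CC$ are completely contractive, so points and functionals are those of the underlying Banach space. The identity map from the $2 \times 2$ matrices to the same Banach space with its minimal operator space structure is bijective on points. It is not invertible, because transposition is completely contractive on its codomain but not on its domain.

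    \item[\eqref{ax:coseparator}]
    Take real seminormed spaces and contractions, with $I=\RR$. Colimits are formed without dividing out null vectors or completing. The regular monomorphisms are the injective isometries, and these are closed under directed colimits. A line with the zero seminorm has no nonzero functional.

    \item[\eqref{ax:injective}]
    Take the real vector spaces with an absolutely homogeneous, positive definite function $\|-\|$ such that
    \[
      \|x+y\|^{1/2} \leq \|x\|^{1/2}+\|y\|^{1/2},
      \qquad
      \Big\|\sum_{i=1}^n x_i\Big\| \leq 2\sum_{i=1}^n \|x_i\|,
    \]
    and such that the metric $\|x-y\|^{1/2}$ is complete. Morphisms are contractions, and $I=\RR$. To form a colimit, give the algebraic colimit the largest absolutely homogeneous function that satisfies both inequalities and makes the cocone contractive, divide out null vectors, and complete. For directed diagrams this gives the same formula as before.

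    The class contains all Banach spaces. On any member, the infimum of $\sum \|x_i\|$ over finite decompositions $x=\sum x_i$ is a complete norm between $\frac12\|x\|$ and $\|x\|$. It follows that~\eqref{ax:coseparator} holds and that every closed subspace is a kernel. So the regular monomorphisms are the isometries, and~\eqref{ax:directed} holds. The object $I \sqcup I$ is $\RR^2$ with $\|(a,b)\|=(|a|^{1/2}+|b|^{1/2})^2$. The point $(\frac14,\frac14)$ is an isometry $I \to I \sqcup I$. It has no retraction, because every functional sends it into $[-\frac12,\frac12]$.

    \item[\eqref{ax:minimal}]
    Take real Banach spaces with a linear isometry $J$ such that $J^2=-1$, and contractions commuting with $J$. Limits and colimits are those of $\Ban_\RR$. Let $I$ be $\CC$, with $J$ multiplication by $i$, and with the norm $|a+bi|_1=|a|+|b|$. Points are vectors in the unit ball. Multiplication by $1+i$ is an isomorphism from $I$ to $\CC$ with the norm $\max\{|a|,|b|\}$. Taking real parts, functionals therefore correspond naturally to contractions into $\RR$, which gives~\eqref{ax:coseparator} and~\eqref{ax:injective}. The Euclidean plane admits a nonzero monomorphism to $I$, but is not isomorphic to it.

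    \item[\eqref{ax:commute}]
    Take quaternionic Banach spaces, with $I=\mathbb{H}$. Again functionals correspond to contractions into $\RR$ by taking real parts.

    \item[\eqref{ax:monic}]
    Take Boolean rings, not required to have an identity, with $I=\mathbb{F}_2$. This is a finitary variety with a zero object, and $I$ is free on one generator, which gives~\eqref{ax:limits} and~\eqref{ax:separator}. After adjoining identities, Stone duality shows that $I$ is an injective coseparator and that all injective homomorphisms are regular monomorphisms. This gives~\eqref{ax:directed}, \eqref{ax:coseparator}, and~\eqref{ax:injective}, while~\eqref{ax:minimal} and~\eqref{ax:commute} are clear. The ring $I \sqcup I$ has eight elements, so $\kappa$ is neither monic nor invertible. The sum of its two generators is nonzero and is killed by $\nabla$.

    \item[\eqref{ax:cancel}]
    Take pointed sets, with $I$ of size two. Points are elements, the regular monomorphisms are the injections, and $\kappa$ embeds a three-element set in a four-element set. Only the base point lies in the kernel of $\nabla$.

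    \item[\eqref{ax:archimedean}]
    Take $\Ban_K$ for $K=\mathbb{Q}_p$. \qedhere
  \end{enumerate}
\end{proof}

\end{document}
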